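\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Heat content, volume doubling and sphere packing]{Heat content in complete Riemannian manifolds: a necessary and sufficient condition, and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete, connected, non-compact Riemannian manifold. Van den Berg proved that if $M$ satisfies two-sided gaussian heat kernel bounds, then the heat content $H_\Omega(t)$ of an open set $\Omega$ is comparable to $\int_\Omega dx\,|B(x;t^{1/2})\cap\Omega|/|B(x;t^{1/2})|$. It is shown that this comparison holds if and only if $M$ satisfies volume doubling and the on-diagonal upper bound. In $\R^m$ the best upper constant lies between $2^m\Theta_m$ and $e\,2^m\Theta_m$, where $\Theta_m$ is the maximal sphere packing density. A manifold with Euclidean volume growth is constructed in which an open set has infinite heat content for small $t$ and finite heat content for large $t$.
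\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Throughout, $M$ is a smooth, connected, complete, non-compact Riemannian manifold of dimension $m$, without boundary. We write $d$ for its distance, $B(x;R)$ for the open ball, $|\cdot|$ and $dx$ for the Riemannian measure, and $\|\cdot\|$ for the norm of $L^2(M)$. Let $P_t=e^{t\Delta}$ be the heat semigroup, with kernel $p_M(x,y;t)$; see \cite{G09}. If an open set $\Omega\subset M$ starts at temperature $1$ and its complement at temperature $0$, then the temperature at time $t$ and the heat content of $\Omega$ are
\begin{equation*}
u_\Omega(x;t)=\int_\Omega dy\,p_M(x,y;t),\qquad H_\Omega(t)=\int_\Omega dx\,u_\Omega(x;t).
\end{equation*}
The latter may be finite even though $|\Omega|=\infty$. It will be compared with the following geometric quantity.

\begin{definition}
For $R>0$ let $\mu_\Omega(x;R)=|B(x;R)\cap\Omega|$, and
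\begin{equation*}
G_\Omega(R)=\int_\Omega dx\,\frac{\mu_\Omega(x;R)}{|B(x;R)|}.
\end{equation*}
We denote by $K^*(R,t)$ and $K_*(R,t)$ the supremum and the infimum of $H_\Omega(t)/G_\Omega(R)$ over all non-empty, bounded, open sets $\Omega$.
\end{definition}

In $\R^m$, van den Berg and Gittins \cite{vdBGi} bounded $H_\Omega(t)$ from both sides by multiples of $G_\Omega((8mt)^{1/2})$. Non-negative Ricci curvature was considered in \cite{vdB15}, and monotonicity and convexity of $H_\Omega$ in \cite{vdBGi2}. The most general result known to us is the main theorem of van den Berg \cite{vdB18}. It assumes the two-sided Li--Yau gaussian bound for $p_M$, which is equivalent to volume doubling together with the Poincar\'e inequality \cite{SC}. It concludes that
\begin{equation}\label{main}
K_1G_\Omega(t^{1/2})\le H_\Omega(t)\le K_2G_\Omega(t^{1/2})
\end{equation}
for all open $\Omega$ and all $t>0$, and that $H_\Omega$ is finite at all times if it is finite at one time.

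In this paper we determine exactly which manifolds satisfy \eqref{main}, and we estimate the best constants. The relevant conditions are
\begin{align}
|B(x;2R)|&\le C|B(x;R)|,&& x\in M,\ 0<R<\rho,\label{VD}\\
p_M(x,x;t)&\le C|B(x;t^{1/2})|^{-1},&& x\in M,\ 0<t<\rho^2,\label{DUE}
\end{align}
where $C\in[2,\infty)$ and $\rho\in(0,\infty]$.

The following standard facts will be used.

\noindent(a) By the semigroup property $H_\Omega(t)=\|u_\Omega(\cdot;t/2)\|^2$, the kernel $p_M(\cdot,\cdot;t)$ is positive semi-definite, and $p_M(x,y;t)^2\le p_M(x,x;t)p_M(y,y;t)$. The function $t\mapsto p_M(x,x;t)$ is decreasing.

\noindent(b) If $\Omega$ is bounded and non-empty, then by the spectral theorem $H_\Omega(t)/|\Omega|$ is the Laplace transform of a probability measure on $[0,\infty)$. So it is decreasing, and by Jensen's inequality
\begin{equation}\label{jensen}
H_\Omega(kt)/|\Omega|\ge\big(H_\Omega(t)/|\Omega|\big)^k,\qquad k\ge1.
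\end{equation}
By monotone convergence, the monotonicity of $H_\Omega$ and each inequality in \eqref{main} extend from bounded open sets to all open sets.

\noindent(c) Metric spheres have measure $0$. Hence $x\mapsto|B(x;R)|$ is continuous.

\noindent(d) If $|B(x;R)|$ grows at most exponentially in $R$, then $\int_Mdy\,p_M(x,y;t)=1$; see Theorem 9.1 in \cite{G99}.

\noindent(e) Let $f_x,f_y$ be positive, non-decreasing functions on $(0,\infty)$ such that $f_z(4t)\le Cf_z(t)$ and $p_M(z,z;t)\le1/f_z(t)$ for $z\in\{x,y\}$ and all $t>0$. Then
\begin{equation*}
p_M(x,y;t)\le C'\big(f_x(t)f_y(t)\big)^{-1/2}e^{-d(x,y)^2/(5t)},\qquad t>0,
\end{equation*}
where $C'$ depends only on $C$. This is a special case of Theorem 1.1 in \cite{G97}.

The first theorem is the characterisation.

\begin{theorem}\label{the1}
Let $\rho\in(0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There exist $K_1,K_2\in(0,\infty)$ such that \eqref{main} holds for all open $\Omega\subset M$ and all $0<t<\rho^2$.
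\item[\textup{(ii)}] There exists $C$ such that \eqref{VD} and \eqref{DUE} hold.
\item[\textup{(iii)}] There exist $C$ and $K_1>0$ such that \eqref{DUE} holds, and the lower bound in \eqref{main} holds for all open $\Omega\subset M$ and all $0<t<\rho^2$.
\end{enumerate}
The constants in each statement can be chosen to depend only on those in any other.
\end{theorem}

For $\rho=\infty$, Grigor'yan \cite{G94} showed that (ii) is equivalent to the relative Faber--Krahn inequality: there exist $b,\nu>0$ such that the first Dirichlet eigenvalue of every non-empty open $U\subset B(x;R)$ is at least $bR^{-2}(|B(x;R)|/|U|)^\nu$. So \eqref{main} is another form of that inequality, and the Poincar\'e inequality plays no role in it. For example, the connected sum of two copies of $\R^m$, $m\ge3$, satisfies (ii) with $\rho=\infty$ but violates the Li--Yau bound \cite{CD}.

For finiteness of the heat content only small scales matter.

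\begin{theorem}\label{the2}
Suppose that \eqref{VD} and \eqref{DUE} hold for some $\rho>0$, and let $\Omega\subset M$ be open. For every $T<\infty$, \eqref{main} holds for $0<t<T$ with constants depending only on $C,\rho,T$. Moreover, either $H_\Omega(t)$ and $G_\Omega(R)$ are finite for all $t,R>0$, or they are infinite for all $t,R>0$.
\end{theorem}

By the Bishop--Gromov and Li--Yau \cite{LY} inequalities, this applies to every $M$ with Ricci curvature bounded from below. The hypothesis is not necessary for the second conclusion, which is trivial if $|M|<\infty$. However, Theorem \ref{the4} below shows that \eqref{DUE} cannot be omitted.

We turn to the constants. Lemma \ref{lem2} below gives a formula for $K^*(R,t)$ on every $M$, from which we deduce the upper bounds in the next theorem. Let $\omega_m$ be the volume of the unit ball in $\R^m$, let $\kappa_m=(4\pi)^{-m/2}\omega_m$, and let $\Theta_m$ be the maximal density of a packing of $\R^m$ by equal balls.

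\begin{theorem}\label{the3}
\textup{(i)} If $M$ has non-negative Ricci curvature, then \eqref{main} holds for all open $\Omega$ and all $t>0$ with
\begin{equation*}
K_1=e^{-9/4}\kappa_m,\qquad K_2=e^{1/4}2^m.
\end{equation*}
\textup{(ii)} If $M=\R^m$, then for all $R,t>0$,
\begin{gather}
2^m\Theta_m\le K^*(R,t)\le e^{R^2/t}\,2^m\Theta_m,\label{pack}\\
e^{-1/4}\kappa_m\le K_*(t^{1/2},t)\le\frac{1+me^{-1/4}}{m+1}\,\kappa_m.\label{low}
\end{gather}
\end{theorem}

For comparison, the constants of \cite{vdB18} satisfy $K_1\le e^{-2^m}$ and $K_2\ge2^{3m^2/4}$, because a doubling constant is at least $2^m$. Small balls and small times show that $K_1\le\kappa_m$ on any $M$, so the value of $K_1$ in (i) is sharp up to the factor $e^{9/4}$.

By \eqref{pack}, the best $K_2$ in $\R^m$ is $2^m\Theta_m$ up to a factor at most $e$, in every dimension. Hence it is at least $cm^2$ by \cite{Kl}, and at most $2^{(0.401+o(1))m}$ by \cite{KL}; see \cite{GGS,Z} for recent progress on $\Theta_m$. It grows exponentially in $m$ if and only if Minkowski's bound $\Theta_m\ge2^{-m}$ can be improved exponentially. We have not determined its exact value for $m\ge2$.

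Section \ref{sec2} contains the proofs of Theorems \ref{the1}, \ref{the2} and \ref{the3}. Section \ref{sec3} contains two examples, each of which satisfies exactly one of \eqref{VD} and \eqref{DUE} with $\rho=\infty$.

\section{Proofs}\label{sec2}

Both $H_\Omega$ and $G_\Omega$ are quadratic forms evaluated at $\mathbf 1_\Omega$, and an inequality between them for sets is equivalent to the same inequality for positive measures. For the upper bound we merge nearby atoms of the measure, as Motzkin and Straus \cite{MS} did for graphs, until its support is separated. For the converse we test the lower bound on a ball with an atom added at its centre. This shows that a ball of radius $t^{1/2}$ keeps a fixed proportion of its heat up to time $t$, and volume doubling then follows from \eqref{jensen}.

A set is \emph{$R$-separated} if distinct points of it are at distance at least $R$, and \emph{strictly} so if all these distances exceed $R$. For a finite measure $\sigma$ with compact support put
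\begin{equation*}
\cH_t(\sigma)=\iint\sigma(dx)\sigma(dy)\,p_M(x,y;t),\qquad
\cG_R(\sigma)=\iint_{\{d(x,y)<R\}}\frac{\sigma(dx)\sigma(dy)}{|B(x;R)|}.
\end{equation*}
Let $\cM_R$ be the class of such measures which are positive and satisfy $(\sigma\times\sigma)\{d(x,y)=R\}=0$. By (c) it contains $\mathbf 1_\Omega\,dx$ for every bounded open $\Omega$.

\begin{lemma}\label{lem1}
Let $R,t>0$ and $\alpha,\beta\in\R$. The inequality $\alpha\cH_t(\sigma)+\beta\cG_R(\sigma)\ge0$ holds for all $\sigma\in\cM_R$ if it holds either for all finitely supported $\sigma\in\cM_R$, or for all $\sigma=\mathbf 1_\Omega\,dx$ with $\Omega$ bounded and open.
\end{lemma}

\begin{proof}
The kernel $k$ of the form $q=\alpha\cH_t+\beta\cG_R$ is bounded on compact sets, and is continuous where $d(x,y)\ne R$.

Suppose that $q\ge0$ for bounded open sets, and let $\sigma=\sum_ia_i\delta_{x_i}\in\cM_R$ be finitely supported. For small $\varepsilon>0$ let $\Omega_\varepsilon$ be the disjoint union of the balls with centres $x_i$ and measures $\varepsilon a_i$. Then $q(\sigma)=\lim_{\varepsilon\downarrow0}\varepsilon^{-2}q(\mathbf 1_{\Omega_\varepsilon}dx)\ge0$.

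Now suppose that $q\ge0$ for finitely supported measures in $\cM_R$, and let $\sigma\in\cM_R$ have mass $1$. For $\sigma^{\otimes N}$-almost all $(x_1,\dots,x_N)$ we have $\sum_i\delta_{x_i}\in\cM_R$. Integrating $q(\sum_i\delta_{x_i})\ge0$ gives
\begin{equation*}
N(N-1)q(\sigma)+N\int\sigma(dx)\,k(x,x)\ge0.
\end{equation*}
Divide by $N^2$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem2}
Let $R,t>0$. For a finite set $X\subset M$ let $A_X$ be the matrix with entries $|B(x;R)|^{1/2}|B(y;R)|^{1/2}p_M(x,y;t)$, $x,y\in X$, and let $\|A_X\|$ be its norm on $\ell^2(X)$. Then
\begin{equation}\label{formula}
K^*(R,t)=\sup_X\|A_X\|=\sup_X\,\sup_{\|f\|=1}\,\sum_{x\in X}|B(x;R)|\big(P_{t/2}f(x)\big)^2,
\end{equation}
where $X$ ranges over the finite, strictly $R$-separated subsets of $M$.
\end{lemma}

\begin{proof}
Define $S:L^2(M)\to\ell^2(X)$ by $Sf(x)=|B(x;R)|^{1/2}P_{t/2}f(x)$. Then $A_X=SS^*$, which gives the second equality.

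If $X$ is strictly $R$-separated and $\sigma=\sum_{x\in X}b_x|B(x;R)|^{1/2}\delta_x$, then $\cG_R(\sigma)=\sum_xb_x^2$ and $\cH_t(\sigma)=\langle A_Xb,b\rangle$. Since $A_X$ has positive entries, its norm is attained at a vector $b\ge0$. So $K:=\sup_X\|A_X\|\le K^*(R,t)$ by Lemma \ref{lem1}.

For the reverse inequality we may assume that $K<\infty$. Put $J=\cH_t-K\cG_R$. By Lemma \ref{lem1} it suffices to show that $J(\sigma)\le0$ for finitely supported $\sigma=\sum_ia_i\delta_{x_i}\in\cM_R$. We use induction on the number of atoms. If the support is strictly $R$-separated, this holds by the definition of $K$. Otherwise two atoms, say $x_1$ and $x_2$, are at distance less than $R$. For $\eta=\delta_{x_1}-\delta_{x_2}$ the four terms of $\cG_R(\eta)$ cancel, while $\cH_t(\eta)\ge0$ by (a). Hence the quadratic polynomial $s\mapsto J(\sigma+s\eta)$ is convex, and
\begin{equation*}
J(\sigma)\le\max\{J(\sigma-a_1\eta),\,J(\sigma+a_2\eta)\}.
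\end{equation*}
Both measures on the right belong to $\cM_R$ and have fewer atoms than $\sigma$.
\end{proof}

The next lemma is well known; we include the proof to fix the constants.

\begin{lemma}\label{lem3}
Suppose that $|B(x;2r)|\le D|B(x;r)|$ for all $x\in M$ and $0<r\le R$. Then for $x\in M$ and $k\in\N$,
\begin{equation}\label{growth}
|B(x;kR)|\le D^{4(k-1)}|B(x;R)|,
\end{equation}
and an $R$-separated set has at most $D^{8k+1}$ points in $B(x;kR)$.
\end{lemma}

\begin{proof}
Let $s\ge R$, and let $Z$ be a maximal $R$-separated subset of $B(x;s-R/2)$. The balls $B(z;R/2)$, $z\in Z$, are disjoint and lie in $B(x;s)$. Since $M$ is a geodesic space, the balls $B(z;2R)$ cover $B(x;s+R/2)$. So $|B(x;s+R/2)|\le D^2|B(x;s)|$, and \eqref{growth} follows by iteration.

If $y\in B(x;kR)$, then $B(y;R/2)\subset B(x;(k+1)R)\subset B(y;(2k+1)R)$. By \eqref{growth}, the first of these balls occupies a proportion at least $D^{-8k-1}$ of the second. This proves the last assertion.
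\end{proof}

\noindent{\it Proof of Theorem \ref{the1}.} Throughout, $0<R<\rho$ and $t=R^2$.

\smallskip
\noindent(i)$\Rightarrow$(iii). By Lemma \ref{lem1}, $\cH_t(\delta_x)\le K_2\cG_R(\delta_x)$. This is \eqref{DUE} with $C=\max\{2,K_2\}$.

\smallskip
\noindent(iii)$\Rightarrow$(ii). Let $B=B(x;R)$, $a>0$ and $\sigma=\mathbf 1_B\,dy+a\delta_x$. Then $\sigma\in\cM_R$ by (c). The pairs $(x,y)$ with $y\in B$ contribute $a$ to $\cG_R(\sigma)$. So by Lemma \ref{lem1} and \eqref{DUE},
\begin{equation*}
K_1a\le\cH_t(\sigma)=\|u_B(\cdot;t/2)+a\,p_M(x,\cdot;t/2)\|^2\le2H_B(t)+\frac{2Ca^2}{|B|}.
\end{equation*}
With $a=K_1|B|/(4C)$ this reads
\begin{equation}\label{keep}
H_B(t)\ge\gamma|B|,\qquad\gamma=K_1^2/(16C).
\end{equation}
Assume first that $3R<\rho$. For $y\in B$ we have $B(y;3R)\supset B(x;2R)$. So by (a) and \eqref{DUE}, $p_M(y,z;9t)\le C/|B(x;2R)|$ for $y,z\in B$. Together with \eqref{jensen} and \eqref{keep} this gives
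\begin{equation*}
\gamma^9|B|\le H_B(9t)\le\frac{C|B|^2}{|B(x;2R)|}.
\end{equation*}
Thus $|B(x;2R)|\le D|B(x;R)|$ for $R<\rho/3$, where $D=C\gamma^{-9}$. For arbitrary $R<\rho$, Lemma \ref{lem3} with radius $R/3$ and $k=6$ gives $|B(x;2R)|\le D^{20}|B(x;R)|$.

\smallskip
\noindent(ii)$\Rightarrow$(i). By (a), \eqref{VD} and \eqref{DUE}, the functions $f_x(s)=C^{-1}|B(x;\min\{s^{1/2},\rho\})|$ satisfy the hypotheses of (e). Hence there is $C_1$, depending only on $C$, such that
\begin{equation}\label{gauss}
p_M(x,y;t)\le C_1\big(|B(x;R)||B(y;R)|\big)^{-1/2}e^{-d(x,y)^2/(5R^2)},\qquad x,y\in M.
\end{equation}
Let $X$ be finite and $R$-separated. By \eqref{gauss} and Lemma \ref{lem3}, every row sum of the symmetric matrix $A_X$ is at most
\begin{equation*}
K_2:=C_1\sum_{k\ge1}C^{8k+1}e^{-(k-1)^2/5}.
\end{equation*}
So $\|A_X\|\le K_2$, and the upper bound in \eqref{main} follows from Lemma \ref{lem2} and (b).

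For the lower bound we adapt the classical argument for on-diagonal lower bounds \cite{BCF,CG}. If $kR\le d(x,y)<(k+1)R$, then $B(x;R)\subset B(y;(k+2)R)$, so that $|B(x;R)|\le C^{4(k+1)}|B(y;R)|$ by \eqref{growth}. Using \eqref{gauss} and \eqref{growth} again,
\begin{equation*}
\int_{M-B(x;NR)}dy\,p_M(x,y;t)\le C_1\sum_{k\ge N}C^{6k+2}e^{-k^2/5}.
\end{equation*}
Fix $N\in\N$, depending only on $C$, such that the right-hand side is at most $\frac12$. By \eqref{growth} and (d), $\int_{B(x;NR)}dy\,p_M(x,y;t)\ge\frac12$ for all $x$. Let $z\in M$ and $B_z=B(z;(N+2)R)$. Integrating over $x\in\Omega\cap B(z;2R)$ gives $\int_{B_z}dy\,u_\Omega(y;t)\ge\frac12\mu_\Omega(z;2R)$. By the Cauchy--Schwarz inequality and \eqref{growth},
\begin{equation}\label{local}
\frac{\mu_\Omega(z;2R)^2}{|B(z;R)|}\le4C^{4N+4}\int_{B_z}dy\,u_\Omega(y;t)^2.
\end{equation}
Let $Z$ be a maximal $R$-separated subset of $M$, so that the balls $B(z;R)$, $z\in Z$, cover $M$. For $x\in B(z;R)$ we have $\mu_\Omega(x;R)\le\mu_\Omega(z;2R)$ and $|B(z;R)|\le C|B(x;R)|$. By Lemma \ref{lem3}, no point lies in more than $C^{8N+17}$ of the balls $B_z$, $z\in Z$. Summing \eqref{local}, we find that
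\begin{equation*}
G_\Omega(R)\le C\sum_{z\in Z}\frac{\mu_\Omega(z;2R)^2}{|B(z;R)|}\le4C^{12N+22}H_\Omega(2t)\le4C^{12N+22}H_\Omega(t).
\end{equation*}
This is the lower bound in \eqref{main}. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{the2}.} We first check that \eqref{VD} and \eqref{DUE} hold with $\rho$ replaced by $T^{1/2}$, for a new constant. There is nothing to prove if $\rho=\infty$, so let $r=\rho/2<\infty$. By Lemma \ref{lem3} there is $C_2=C_2(C,\rho,T)$ such that $|B(x;2T^{1/2})|\le C_2|B(x;r)|$. For $r\le R<T^{1/2}$ we then have $|B(x;2R)|\le C_2|B(x;R)|$, and
\begin{equation*}
p_M(x,x;R^2)\le p_M(x,x;r^2)\le CC_2|B(x;R)|^{-1}.
\end{equation*}
So the first assertion follows from Theorem \ref{the1}.

In particular, for every $t>0$, $H_\Omega(t)$ is finite if and only if $G_\Omega(t^{1/2})$ is finite. Finiteness of $H_\Omega(t)$ passes to larger $t$ by (b). Finiteness of $G_\Omega(R)$ passes to any $R'<R$, because $\mu_\Omega(x;R')\le\mu_\Omega(x;R)$ and $|B(x;R)|/|B(x;R')|$ is bounded in $x$. The second assertion follows. \hfill$\square$

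\medskip
Recall that $\Theta_m$ is also the supremum of the densities of periodic packings. So
\begin{equation*}
\varrho=\frac{2^m\Theta_m}{\omega_mR^m}
\end{equation*}
is the supremum of the number of points per unit volume of a periodic $R$-separated subset of $\R^m$. We need a consequence of the usual averaging over translations.

\begin{lemma}\label{lem4}
If $Y\subset\R^m$ is finite and $R$-separated, and $U=\bigcup_{y\in Y}B(y;R)$, then $\#Y\le\varrho|U|$.
\end{lemma}

\begin{proof}
An $R$-separated subset of a cube of side $s$ has at most $\varrho(s+R)^m$ points, since it can be repeated with period $s+R$. Fix a half-open cube $Q\supset U$ of side $L$, parallel to the axes. Let $Z$ be periodic and $R$-separated, with $\varrho'$ points per unit volume. For every $v\in\R^m$ the set
\begin{equation*}
(Y+L\Z^m)\cup\big((Z+v)\setminus(U+L\Z^m)\big)
\end{equation*}
is $R$-separated. Count its points in a cube made of $n^m$ translates of $Q$ by $L\Z^m$, and average over $v$ in a period cell of $Z$. This gives
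\begin{equation*}
n^m\big(\#Y+\varrho'(L^m-|U|)\big)\le\varrho(nL+R)^m.
\end{equation*}
Divide by $n^m$, let $n\to\infty$, and then let $\varrho'\to\varrho$.
\end{proof}

\noindent{\it Proof of Theorem \ref{the3}.} If the Ricci curvature is non-negative, then Wang's Harnack inequality (\cite{W}, or Section 5.6 in \cite{BGL}) states that
\begin{equation}\label{wang}
\big(P_{t/2}f(x)\big)^2\le e^{d(x,y)^2/t}\,P_{t/2}(f^2)(y),\qquad x,y\in M.
\end{equation}
Below, $X$ is finite and strictly $R$-separated, $\|f\|=1$, and $w=P_{t/2}(f^2)$. Note that $\int_Mdy\,w(y)\le1$.

\smallskip
(i) Let $R=t^{1/2}$. Average \eqref{wang} over $y\in B(x;R/2)$, and use the Bishop--Gromov inequality $|B(x;R)|\le2^m|B(x;R/2)|$. Since these balls are disjoint for $x\in X$,
\begin{equation*}
\sum_{x\in X}|B(x;R)|\big(P_{t/2}f(x)\big)^2\le e^{1/4}2^m\sum_{x\in X}\int_{B(x;R/2)}dy\,w(y)\le e^{1/4}2^m.
\end{equation*}
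The upper bound follows from \eqref{formula} and (b).

For the lower bound we use the Harnack inequality of Li and Yau \cite{LY},
\begin{equation*}
p_M(x,z;s)\le(t/s)^{m/2}e^{d(y,z)^2/(4(t-s))}p_M(x,y;t),\qquad0<s<t.
\end{equation*}
For $s=t/3$ and $y,z\in B(x;R)$ it gives $p_M(x,z;t/3)\le3^{m/2}e^{3/2}p_M(x,y;t)$. By the comparison theorem for the radial part of Brownian motion (Section 3.5 in \cite{H}), the integral $\int_{B(x;R)}dz\,p_M(x,z;t/3)$ is at least its value in $\R^m$, which is at least $3^{m/2}e^{-3/4}\kappa_m$. Therefore
\begin{equation*}
p_M(x,y;t)\ge e^{-9/4}\kappa_m|B(x;R)|^{-1},\qquad d(x,y)<R.
\end{equation*}
Integrating over $\{(x,y)\in\Omega\times\Omega:d(x,y)<R\}$ proves (i).

\smallskip
(ii) For $x\in X$ put $c_x=\inf_{B(x;R)}w$. Lemma \ref{lem4}, applied to $Y=\{x\in X:c_x>\lambda\}$, gives $\#Y\le\varrho|\{w>\lambda\}|$. Integrating over $\lambda>0$ yields $\sum_xc_x\le\varrho$. Hence, by \eqref{wang},
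\begin{equation*}
\sum_{x\in X}|B(x;R)|\big(P_{t/2}f(x)\big)^2\le\omega_mR^me^{R^2/t}\varrho=e^{R^2/t}2^m\Theta_m.
\end{equation*}
By \eqref{formula} this is the upper bound in \eqref{pack}.

Next let $Z$ be periodic and strictly $R$-separated, with $\varrho'$ points per unit volume. A slight dilation of a nearly optimal packing shows that $\varrho'$ can be taken arbitrarily close to $\varrho$. Let $Q$ be a cube of side $s$, and take $X=Z\cap Q$ and $f=|Q|^{-1/2}\mathbf 1_Q$. We have $P_{t/2}\mathbf 1_Q\le1$, and $P_{t/2}\mathbf 1_Q\to1$ as $s\to\infty$, uniformly on the points of $Q$ at distance at least $s^{1/2}$ from $\partial Q$. So the sum in \eqref{formula} tends to $\omega_mR^m\varrho'$. This proves the lower bound in \eqref{pack}.

Finally let $R=t^{1/2}$. For $|x-y|<R$ we have $p_{\R^m}(x,y;t)\ge e^{-1/4}\kappa_m/|B(x;R)|$, which gives the lower bound in \eqref{low}. If $\sigma$ consists of unit masses at the vertices of a regular simplex with edge length $r<R$, then
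\begin{equation*}
\frac{\cH_t(\sigma)}{\cG_R(\sigma)}=\frac{1+me^{-r^2/(4t)}}{m+1}\,\kappa_m.
\end{equation*}
By Lemma \ref{lem1} this is at least $K_*(R,t)$, and we let $r\uparrow R$. \hfill$\square$

\section{Analysis of two examples}\label{sec3}

The first example shows that the upper bound in \eqref{main} alone does not imply volume doubling. Let $M$ be hyperbolic space of dimension $m\ge2$, where the bottom of the spectrum is $\lambda=(m-1)^2/4$. By Theorem \ref{the2}, \eqref{main} holds for $t\le1$. For $t\ge1$ and bounded $\Omega$,
\begin{equation*}
H_\Omega(t)\le e^{-\lambda(t-1)}H_\Omega(1)\le K_2e^{-\lambda(t-1)}\frac{|B(x;t^{1/2})|}{|B(x;1)|}\,G_\Omega(t^{1/2}),
\end{equation*}
and the coefficient on the right is bounded in $t$. So the upper bound in \eqref{main}, and with it \eqref{DUE}, holds for all $t>0$. Since \eqref{VD} fails for $\rho=\infty$, Theorem \ref{the1} shows that no $K_1>0$ works for all $t>0$.

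The second example shows that under volume doubling alone even the qualitative conclusions of \cite{vdB18} fail. With Dirichlet boundary conditions, heat content that becomes finite only after a positive time is known to occur in $\R^m$ \cite{vdBD}. Here no boundary condition is imposed, and the effect comes from small chambers of $M$ which lose their heat through thin necks.

\begin{theorem}\label{the4}
Let $m\ge2$ and $T>0$. There exist an $m$-dimensional $M$, a constant $c>0$ and an open set $\Omega\subset M$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $cR^m\le|B(x;R)|\le c^{-1}R^m$ for all $x\in M$ and $R>0$.
\item[\textup{(ii)}] $G_\Omega(R)<\infty$ for all $R>0$.
\item[\textup{(iii)}] $H_\Omega(t)=\infty$ for $0<t<T$, and $H_\Omega(t)<\infty$ for $t>T$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof of Theorem \ref{the4}.} It suffices to treat $m=2$. Indeed, for $m>2$ we may take the product of $M$ with $\R^{m-2}$, and of $\Omega$ with the unit ball of $\R^{m-2}$, since the heat content of a product is the product of the heat contents. By (b) and a rescaling of the metric, it also suffices to prove, in place of (iii), that $H_\Omega$ is infinite at some time and finite at another.

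For integers $n\ge16$ put
\begin{equation*}
\ell_n=n^{-1/2},\quad L_n=\frac n{\log\log n},\quad\varepsilon_n=\ell_ne^{-L_n},\quad I_n=(4^n,4^n+2\ell_n).
\end{equation*}
Then $L_n\ge2$, so $\log(1+\ell_n/\varepsilon_n)\le2L_n$. The function
\begin{equation*}
h(x)=\inf_n\big(\varepsilon_n+\dist(x,\partial I_n)\big),\qquad x\in\R,
\end{equation*}
is positive and $1$-Lipschitz, and the $n$-th term attains the infimum for $|x-4^n|\le3$. Choose a smooth $\psi$ with $h/2\le\psi\le h$. Let $M=\R\times(\R/\Z)$ with the complete metric $dx^2+\psi(x)^2d\theta^2$, and let
\begin{equation*}
\Omega_n=I_n\times(\R/\Z),\qquad\Omega=\bigcup_n\Omega_n.
\end{equation*}
Since $\psi\le2\ell_n$ on $I_n$, we have $|\Omega_n|\le4/n$.

\smallskip
To prove (i), let $B$ be the ball with centre $(x,\theta)$ and radius $R$. It lies in the strip $\{|x'-x|<R\}$. If $h(x)>2R$, then $h(x)/4\le\psi\le3h(x)/2$ on this strip. Hence $B$ contains the set $\{|x'-x|<R/2,\ |\theta'-\theta|<R/(3h(x))\}$, and is contained in the set $\{|x'-x|<R,\ |\theta'-\theta|<4R/h(x)\}$. So $R^2/6\le|B|\le24R^2$.

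If $h(x)\le2R$, then the strip has measure at most $6R^2$. For the lower bound we claim that $E=[x-R/2,x+R/2]$ contains an open interval of length $R/6$ which misses $\bigcup_n\partial I_n$. This is clear if $E$ meets at most one $\partial I_n$. Otherwise let $n$ be the largest index for which it does. If $E\cap(-\infty,0)$ or $E\cap(4^n+1,\infty)$ has length at least $R/3$, we are done. If not, then $4^n+1\ge R/3$, and $E$ contains the gap between $I_{n-1}$ and $I_n$, whose length is at least $(4^n+1)/2$. This proves the claim. The midpoint $x'$ of the interval satisfies $h(x')\ge R/12$. So the previous case applies to $B((x',\theta);R/25)\subset B$, and (i) follows.

\smallskip
For fixed $R$, all but finitely many $\Omega_n$ are at distance greater than $R$ from $\Omega-\Omega_n$. Each of these contributes at most $c^{-1}R^{-2}|\Omega_n|^2$ to $G_\Omega(R)$, and each of the others at most $|\Omega_n|$. This proves (ii).

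\smallskip
To bound $H_\Omega$ from below, let
\begin{equation*}
f=L_n^{-1}\log\big(1+\dist(x,\partial I_n)/\varepsilon_n\big)\,\mathbf 1_{\Omega_n}.
\end{equation*}
This function is Lipschitz, and $0\le f\le2\cdot\mathbf 1_{\Omega_n}$. On the middle half of $I_n$ we have $f\ge\frac12$ and $\psi\ge\ell_n/4$. Hence
\begin{equation*}
\|f\|^2\ge\frac1{16n},\qquad\|\nabla f\|^2\le\frac2{L_n^2}\int_0^{\ell_n}\frac{dz}{\varepsilon_n+z}\le\frac4{L_n}.
\end{equation*}
By the spectral theorem and Jensen's inequality,
\begin{equation*}
H_{\Omega_n}(t)\ge\tfrac14\langle P_tf,f\rangle\ge\tfrac14\|f\|^2e^{-t\|\nabla f\|^2/\|f\|^2}\ge\frac1{64\,n(\log n)^{64t}}.
\end{equation*}
Therefore $H_\Omega(t)\ge\sum_nH_{\Omega_n}(t)=\infty$ for $t\le1/64$.

\smallskip
To bound $H_\Omega$ from above, let $u=u_{\Omega_n}(\cdot;s)$ with $s\ge1$. By symmetry $u$ does not depend on $\theta$, and it solves $\psi u_s=(\psi u_x)_x$. Since $P_s$ is a contraction on $L^1$ and $L^2$, and $\lambda e^{-2\lambda s}\le1/(2e)$ for $\lambda\ge0$,
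\begin{equation*}
\int_\R dx\,\psi u\le\frac4n,\qquad\int_\R dx\,\psi u^2\le\frac4n,\qquad\int_\R dx\,\psi u_x^2\le\frac1n.
\end{equation*}
Let $J_n=(4^n-\ell_n,4^n+3\ell_n)$. We have $\psi\ge\frac12$ on $[4^n-2,4^n-1]$, so $u\le8/n$ at some point of that interval. Also $\int_{4^n-2}^{4^n-\ell_n}dx\,\psi^{-1}\le\log(4n)$. By the Cauchy--Schwarz inequality, the value of $u$ at the left endpoint of $J_n$ is at most
\begin{equation*}
b_n=8/n+\big(n^{-1}\log(4n)\big)^{1/2}.
\end{equation*}
The same bound holds at the right endpoint. So $v=\max\{u-b_n,0\}$ vanishes on $\partial J_n$ for all $s\ge1$. Since $\int_{J_n}dx\,\psi\le8/n$ and $\int_{J_n}dx\,\psi^{-1}\le16L_n$, a further use of Cauchy--Schwarz gives
\begin{equation*}
\int_{J_n}dx\,\psi v^2\le\frac{128}{\log\log n}\int_{J_n}dx\,\psi v_x^2.
\end{equation*}
It follows that
\begin{equation*}
\frac d{ds}\int_{J_n}dx\,\psi v^2=-2\int_{J_n}dx\,\psi v_x^2\le-\frac{\log\log n}{64}\int_{J_n}dx\,\psi v^2.
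\end{equation*}
Integrating from $s=1$ to $s=t$, and using $u\le b_n+v$, we obtain
\begin{equation*}
H_{\Omega_n}(t)\le b_n|\Omega_n|+|\Omega_n|^{1/2}\Big(\int_{J_n}dx\,\psi v(x;t)^2\Big)^{1/2}\le\frac4n\Big(b_n+(\log n)^{-(t-1)/128}\Big).
\end{equation*}
This is summable in $n$ for $t>129$.

It remains to bound the heat exchanged between different $\Omega_n$. The Davies--Gaffney inequality \cite{D} states that
\begin{equation*}
\int_Udx\int_Vdy\,p_M(x,y;t)\le(|U||V|)^{1/2}e^{-d(U,V)^2/(4t)}
\end{equation*}
for measurable sets $U,V$ of finite measure. For $k<n$ we have $d(\Omega_k,\Omega_n)\ge4^n/2$. So these terms contribute at most $2\sum_nne^{-16^{n-1}/t}<\infty$ to $H_\Omega(t)$. Hence $H_\Omega(t)<\infty$ for $t>129$. \hfill$\square$

\end{document}
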